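\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}[condition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{proposition}[condition]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Eb{\mathbb{E}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Bb{\mathbb{B}}
\newcommand\ind{\mathbf{1}}
\newcommand\weak{\rightsquigarrow}
\newcommand\Deli{\Delta_i^n}
\newcommand\linfr{\ell^{\infty}(\R)}

\begin{document}

\title{A short proof of the Donsker theorem for the truncated empirical L\'evy distribution function of an It\=o semimartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
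\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoffmann and Vetter on the weak convergence of the truncated empirical distribution function of a L\'evy measure. The truncated increments are matched with the true jumps of the process. A single fourth moment inequality for Poisson sums then yields both tightness and the negligibility of the discretisation error. The proof needs weaker assumptions than the original one.
\end{abstract}

\textit{Keywords and Phrases:} Donsker theorem; high-frequency data; It\=o semimartingale; L\'evy measure; Poisson random measure

\smallskip
\textit{AMS Subject Classification:} 60F17, 60G51 (primary); 62G30, 62M99 (secondary)

\section{Introduction}

The L\'evy measure $\nu$ of a process records how often jumps of each size occur. Its estimation from observations at the times $0,\Delta_n,\dots,n\Delta_n$, over a growing horizon $T_n=n\Delta_n$, has been studied in two regimes. For a fixed mesh one usually inverts the L\'evy--Khintchine formula, as in \cite{NeuRei09} and \cite{NicRei12}. For $\Delta_n\to0$ the increments $\Deli X=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ can stand in for the unobserved jumps; see \cite{FigHou06}.

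In the second regime \cite{Nic16} proved Donsker theorems for estimators of
\[
N_\rho(t)=\int_{(-\infty,t]}\rho(x)\,\nu(dx),
\]
where the weight $\rho$ removes the singularity of $\nu$ at zero. For the estimator that simply counts weighted increments, their result on the whole line excludes a Brownian component. \cite{HofVet17} admitted such a component by discarding the increments below a threshold $v_n$. They showed that
\[
\overline N^{(n)}_\rho(t)=\frac1{T_n}\sum_{i=1}^n\rho(\Deli X)\,\ind_{(-\infty,t]}(\Deli X)\,\ind_{\{|\Deli X|>v_n\}}
\]
satisfies a uniform central limit theorem with rate $\sqrt{T_n}$. \cite{HofDet19} generalised this to sequential estimators and time-dependent jump measures, a setting that we do not treat.

The proof of Hoffmann and Vetter splits $\rho$ at a level $\alpha$ and compares each part with a statistic built from the increments of a compound Poisson process. It requires a bias estimate, a limit theorem for manageable triangular arrays from \cite{Kos08}, two arguments on the spacings between jump sizes, and a final passage $\alpha\to0$. The proof given here has none of these steps. We compare the estimator with the sum over \emph{all true jumps}. That sum is unbiased, and after centring it is a martingale in the size variable $t$, so Doob's inequality applies. Moreover, truncation and discretisation together move a jump $\xi$ by at most $2v_n\wedge|\xi|$, and this one bound handles small and large jumps at the same time.

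Several ingredients are known. Limit theorems for the empirical process of the true jumps were proved by \cite{Buc09}. Detecting jumps by a threshold is due to \cite{Man09}, and \cite{Shi09} used it to estimate functionals of a finite L\'evy measure. The event on which we match jumps and increments is the one used by Hoffmann and Vetter, who follow the proof of Theorem 13.1.1 in \cite{JacPro12}. Our mean value estimate for $\rho$ also has a counterpart in their paper. Bounding the effect of perturbed arguments by the oscillation of the unperturbed process is a familiar device for residual empirical processes; see \cite{Kou02}. The contribution of this note is the short argument obtained by combining these ideas.

Throughout, $X$ is an It\=o semimartingale of the form
\begin{multline}\label{model}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\int_{|x|\le1}x\,(\mu-\overline\mu)(ds,dx)\\
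+\int_0^t\int_{|x|>1}x\,\mu(ds,dx),
\end{multline}
with predictable coefficients $b,\sigma$ and a Brownian motion $W$. The jump measure $\mu$ has compensator $\overline\mu(ds,dx)=ds\,\nu(dx)$, where $\nu(\{0\})=0$ and $\int(1\wedge x^2)\,\nu(dx)<\infty$. The coefficients may depend on the jumps in any way.

Section \ref{sec:cond} lists our assumptions and relates them to the original ones. Section \ref{sec:main} states the theorem and the three lemmas behind it. The proofs form the Appendix, Section \ref{sec:app}.

\section{Conditions on the process, the weight and the threshold}\label{sec:cond}

For $v>0$ and $n\ge2$ put
\[
Q(v)=\sup_{t\in\R}\int_{(t,t+v]}|\rho|\,d\nu,\qquad u_n=\frac{v_n}{8\log n}.
\]
The letter $K$ stands for finite constants, not necessarily the same at each occurrence, which do not depend on $n$.

\begin{condition}\label{cond}\mbox{}
\begin{compactenum}[(a)]
\item \textit{Weight and L\'evy measure.} The function $\rho\colon\R\to\R$ is bounded and $\mathcal C^1$, with $\rho(0)=0$. For some $p>1$ we have $|\rho'(x)|\le K|x|^{p-1}$ on $\R$ and $\int|x|^{p-1}\nu(dx)<\infty$.
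\item \textit{Threshold and sampling.} We have $v_n>0$, $T_n\to\infty$ and
\begin{align}
\sqrt{T_n}\,\big(v_n+Q(v_n)\big)&\to0,\label{b1}\\
n\Delta_n^2\,\nu(|x|>u_n)^2&\to0.\label{b2}
\end{align}
\item \textit{Drift and volatility.} For some $m\ge2$ we have $\sup_s\Eb(|b_s|^m+|\sigma_s|^m)<\infty$ and $n(\sqrt{\Delta_n}/v_n)^m\to0$.
\end{compactenum}
\end{condition}

\begin{remark}\label{rem:cond}
By (a), $|\rho(x)|\le K(1\wedge|x|^p)\le K|x|^{p-1}$, so $\rho$ is $\nu$-integrable. By \eqref{b1}, $v_n\to0$ and $Q(v_n)\to0$. In particular $|\rho|\,d\nu$ has no atoms, and
\[
H(t)=\int_{(-\infty,t]}\rho^2\,d\nu
\]
is bounded and continuous. By (c), $\sqrt{\Delta_n}/u_n=o(n^{-1/m}\log n)\to0$, and hence $\Delta_n\to0$.
\end{remark}

For comparison, here are the hypotheses of Theorem 3.1 in \cite{HofVet17}. We use the numbering of the arXiv version of that paper.

\begin{condition}[Hoffmann and Vetter]\label{condHV}
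The constants satisfy $\beta\in(0,2)$, $0<\zeta<\tau<1/16$, $\gamma,\epsilon>0$ and $p=8(1+3\beta)(1+\tau)/(1-16\tau)$.
\begin{compactenum}[(a)]
\item The measure $\nu$ has a density $h$ that is $O(|x|^{-1-\beta})$ at zero, bounded on compact subsets of $\R\setminus\{0\}$ and $O(|x|^{-p-\epsilon})$ at infinity. The weight $\rho$ is bounded and $\mathcal C^1$, with $\rho(0)=0$ and $|\rho'(x)|\le K|x|^{p-1}$.
\item $v_n=\gamma\Delta_n^{1/8}$, $n\Delta_n^{1+\tau}\to0$ and $n\Delta_n^{1+\zeta}\to\infty$.
\item $\sup_s(|b_s|\vee|\sigma_s|)$ has a finite outer moment of order $4\vee\big(\big\lfloor\frac{8+7\beta-\beta^2}{3-\beta}\big\rfloor+1\big)$.
\end{compactenum}
\end{condition}

\begin{proposition}\label{prop:HV}
Condition \ref{condHV} implies Condition \ref{cond}.
\end{proposition}

The alternative assumptions in the appendix of \cite{HofVet17} also imply Condition \ref{cond}; see Remark \ref{rem:alt}.

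\section{Convergence of the truncated estimator}\label{sec:main}

Write $G^{(n)}_\rho=\sqrt{T_n}\,(\overline N^{(n)}_\rho-N_\rho)$, and let $\weak$ denote weak convergence in the sense of \cite{VanWel96}.

\begin{theorem}\label{thm}
Under Condition \ref{cond}, and in particular under Condition \ref{condHV},
\[
G^{(n)}_\rho\weak\Gb_\rho\quad\text{in }\linfr.
\]
The limit is a tight centred Gaussian process with covariance $\Eb\,\Gb_\rho(t)\Gb_\rho(t')=H(t\wedge t')$. Almost all of its paths are uniformly continuous for the semimetric $d_\rho(t,t')=|H(t)-H(t')|^{1/2}$.
\end{theorem}

\begin{remark}\label{rem:limit}
As in Remark 3.2 of \cite{HofVet17}, we take $\Gb_\rho=\Bb\circ H$, with $\Bb$ a Brownian motion on $[0,c]$ and $c=\int\rho^2d\nu$. This process has the stated covariance. It is tight because $\varphi\mapsto\varphi\circ H$ maps $C[0,c]$ continuously into $\linfr$. Its paths are uniformly $d_\rho$-continuous because those of $\Bb$ are uniformly continuous. So only the convergence remains to be proved.
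\end{remark}

We now describe the proof, with Condition \ref{cond} in force. Let $\xi_s=X_s-X_{s-}$, and let $\sum_s$ run over the jump times in $(0,T_n]$. For a bounded $\nu$-integrable Borel function $f$ define
\[
S_n(f)=\frac1{\sqrt{T_n}}\Big(\sum_sf(\xi_s)-T_n\int f\,d\nu\Big),\qquad Y^{(n)}_f(t)=S_n\big(f\ind_{(-\infty,t]}\big).
\]
The sum converges absolutely almost surely, since $\Eb\sum_s|f(\xi_s)|=T_n\int|f|\,d\nu$. The process $Y^{(n)}_\rho$ is what $G^{(n)}_\rho$ would be if the jumps themselves were observed. The first lemma is a maximal inequality, which we use twice.

\begin{lemma}\label{lem:max}
Let $f=\rho$ or $f=|\rho|$, and let $(I_j)$ be a finite or countable family of disjoint intervals with $\int_{I_j}\rho^2d\nu\le\delta$ for all $j$. Then
\[
\Eb\sup_j\big\|Y^{(n)}_{f\ind_{I_j}}\big\|_\infty^4\le K\big(\delta+T_n^{-1}\big),
\]
where $K$ depends only on $\rho$ and $\nu$.
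\end{lemma}

Applied to a fixed finite partition, it gives the limit theorem for the true jumps.

\begin{lemma}\label{lem:clt}
$Y^{(n)}_\rho\weak\Gb_\rho$ in $\linfr$.
\end{lemma}

The last lemma says that the estimator is the same sum over jumps, evaluated at slightly displaced jump sizes. Put $g_t=\rho\ind_{(-\infty,t]}$.

\begin{lemma}\label{lem:match}
There are events $\Omega_n$ with $\Prob(\Omega_n)\to1$ on which every jump time $s\le T_n$ can be assigned a number $\hat\xi_s$ such that
\begin{equation}\label{match}
|\hat\xi_s-\xi_s|\le2v_n\wedge|\xi_s|\qquad\text{and}\qquad\overline N^{(n)}_\rho(t)=\frac1{T_n}\sum_sg_t(\hat\xi_s)\quad\text{for all }t\in\R.
\end{equation}
\end{lemma}

The displacement changes the weight of a jump only a little, and it can carry the jump across $t$ only if $|\xi_s-t|\le2v_n$. Lemma \ref{lem:max}, applied to a grid of mesh $v_n$, controls these crossings uniformly in $t$. The result is that $\|G^{(n)}_\rho-Y^{(n)}_\rho\|_\infty\to0$ in probability.

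\section{Appendix}\label{sec:app}

Apart from the inequalities of Doob and of Burkholder, Davis and Gundy, we use two textbook facts.

First, $\mu$ is a Poisson random measure with intensity $ds\,\nu(dx)$ \citep[Theorem II.4.8]{JacShi03}. Hence, for bounded $g\in L^2(\nu)$, $z\in\mathbb C$ and $a,\ell\ge0$,
\begin{equation}\label{expo}
\Eb\exp\Big\{z\int_a^{a+\ell}\!\!\int g(x)\,(\mu-\overline\mu)(ds,dx)\Big\}=\exp\Big\{\ell\int\big(e^{zg}-1-zg\big)\,d\nu\Big\};
\end{equation}
see \citet[Theorem 25.17]{Sat99}.

Second, let $Y_n$ be processes with bounded paths whose finite-dimensional distributions converge to those of a tight Borel element $Y$ of $\linfr$. Then $Y_n\weak Y$, provided that for all $\epsilon,\eta>0$ there is a finite partition $(I_j)$ of $\R$ with
\begin{equation}\label{crit}
\limsup_{n\to\infty}\Prob^*\Big(\max_j\sup_{t,t'\in I_j}|Y_n(t)-Y_n(t')|>\epsilon\Big)<\eta;
\end{equation}
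see \citet[Lemma 1.5.3, Theorems 1.5.4 and 1.5.6]{VanWel96}. The suprema below are measurable, since all paths are right-continuous.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:HV}.}
As $p>1+\beta$, the bounds on $h$ show that $|x|^{p-1}h(x)$ is integrable and that $|\rho|h$ is bounded. This gives Condition \ref{cond}(a) and $Q(v)\le Kv$. Condition \ref{condHV}(b) implies $T_n\to\infty$ and $n\Delta_n^{5/4}\to0$. Since $T_nv_n^2=\gamma^2n\Delta_n^{5/4}$, we obtain \eqref{b1}. Finally, $\nu(|x|>u)\le Ku^{-2}$ for $u\le1$, so for large $n$
\[
n\Delta_n^2\,\nu(|x|>u_n)^2+n\big(\sqrt{\Delta_n}/v_n\big)^4\le Kn\Delta_n^{3/2}\log^4n.
\]
The right side tends to zero because $n\Delta_n^{5/4}\to0$ and $\Delta_n^{1/4}=o(n^{-1/5})$. This gives \eqref{b2} and Condition \ref{cond}(c) with $m=4$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:max}.}
Let $g$ be bounded and $\nu$-integrable. By \eqref{expo}, $S_n(g)$ is centred and has second and fourth cumulants $\int g^2d\nu$ and $T_n^{-1}\int g^4d\nu$. The process $t\mapsto Y^{(n)}_g(t)$ is right-continuous. It has independent increments, because they involve disjoint ranges of jump sizes, and so it is a martingale. Doob's inequality gives
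\[
\Eb\big\|Y^{(n)}_g\big\|_\infty^4\le\Big(\frac43\Big)^4\sup_t\Eb\,Y^{(n)}_g(t)^4\le\Big(\frac43\Big)^4\Big\{3\Big(\int g^2d\nu\Big)^2+\frac1{T_n}\int g^4d\nu\Big\}.
\]
Take $g=f\ind_{I_j}$ and sum over $j$. The terms in braces add up to at most $3\delta\int\rho^2d\nu+T_n^{-1}\int\rho^4d\nu$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:clt}.}
A linear combination of values of $Y^{(n)}_\rho$ equals $S_n(g)$ with $g=\sum_k\lambda_kg_{t_k}$. By \eqref{expo} and Taylor's formula,
\[
\Eb\,e^{\mathrm iS_n(g)}=\exp\Big\{-\frac12\int g^2d\nu+O\big(T_n^{-1/2}\big)\Big\}.
\]
Since $\int g_tg_{t'}\,d\nu=H(t\wedge t')$, the finite-dimensional distributions converge to those of $\Gb_\rho$.

Let $\delta>0$. As $H$ is bounded and continuous, $\R$ splits into finitely many intervals $I_j$ with $\int_{I_j}\rho^2d\nu\le\delta$. Within $I_j$, the processes $Y^{(n)}_\rho$ and $Y^{(n)}_{\rho\ind_{I_j}}$ have the same increments. By Lemma \ref{lem:max} and Markov's inequality, the left side of \eqref{crit} is at most $K\delta/\epsilon^4$. This is less than $\eta$ for small $\delta$. \qed

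\medskip
\noindent\textbf{Proof of Lemma \ref{lem:match}.}
Let $n$ be so large that $\sqrt{\Delta_n}\le u_n\le1$; see Remark \ref{rem:cond}. Call a jump \emph{large} if $|\xi_s|>u_n$, and let $Z$ be $X$ with its large jumps removed. Let $\Omega_n$ be the event that, for every $i\le n$, the period $P_i=((i-1)\Delta_n,i\Delta_n]$ contains at most one large jump and $|\Deli Z|\le v_n/2$.

By \eqref{model}, $\Deli Z=C_i+J_i$ with $C_i=\int_{P_i}b_s\,ds+\int_{P_i}\sigma_s\,dW_s$ and
\[
J_i=\int_{P_i}\int_{|x|\le u_n}x\,(\mu-\overline\mu)(ds,dx)-\Delta_n\int_{u_n<|x|\le1}x\,\nu(dx).
\]
The inequalities of Burkholder--Davis--Gundy and Jensen give $\Eb|C_i|^m\le K\Delta_n^{m/2}$. For $J_i$ we use \eqref{expo}, together with $e^y-1-y\le y^2$ for $|y|\le1$ and $|y|\le y^2$ for $|y|>1$, where $y=\pm x/u_n$. This yields
\[
\Eb\,e^{\pm J_i/u_n}\le\exp\Big\{\frac{\Delta_n}{u_n^2}\int_{|x|\le1}x^2\,\nu(dx)\Big\}\le K,
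\]
and so $\Prob(|J_i|>v_n/4)\le Ke^{-v_n/(4u_n)}=Kn^{-2}$. A Poisson variable with mean $\lambda$ exceeds $1$ with probability at most $\lambda^2$. A union bound, \eqref{b2} and Condition \ref{cond}(c) now give
\[
\Prob(\Omega_n^c)\le n\Big\{\Delta_n^2\,\nu(|x|>u_n)^2+K\big(\sqrt{\Delta_n}/v_n\big)^m+Kn^{-2}\Big\}\to0.
\]

On $\Omega_n$, set $\hat\xi_s=\Deli X\,\ind_{\{|\Deli X|>v_n\}}$ if $s$ is the time of a large jump in $P_i$, and $\hat\xi_s=0$ for all other jumps. A period without a large jump has $|\Deli X|=|\Deli Z|\le v_n/2$, so its increment is discarded by the estimator. The nonzero $\hat\xi_s$ are therefore exactly the retained increments, each counted once. As $g_t(0)=0$, the identity in \eqref{match} follows.

For the inequality, note that a large jump in $P_i$ satisfies $\xi_s=\Deli X-\Deli Z$. If $\hat\xi_s\ne0$, then $|\hat\xi_s-\xi_s|=|\Deli Z|\le v_n/2<|\xi_s|$. If $\hat\xi_s=0$, then $|\hat\xi_s-\xi_s|=|\xi_s|$, and either $|\xi_s|\le u_n\le v_n$ or $|\xi_s|\le|\Deli X|+|\Deli Z|\le3v_n/2$. \qed

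\medskip
\noindent\textbf{Proof of Theorem \ref{thm}.}
We work on $\Omega_n$. By \eqref{match}, all points between $\xi_s$ and $\hat\xi_s$ have modulus at most $2|\xi_s|$, so the mean value theorem gives $|\rho(\hat\xi_s)-\rho(\xi_s)|\le Kv_n|\xi_s|^{p-1}$. The indicator $\ind_{(-\infty,t]}$ can differ at $\xi_s$ and $\hat\xi_s$ only if $|\xi_s-t|\le2v_n$. Hence
\[
|g_t(\hat\xi_s)-g_t(\xi_s)|\le Kv_n|\xi_s|^{p-1}+|\rho(\xi_s)|\,\ind_{\{|\xi_s-t|\le2v_n\}}.
\]
The window $[t-2v_n,t+2v_n]$ is covered by five of the cells $I_j=(jv_n,(j+1)v_n]$, $j\in\mathbb Z$. For each cell,
\[
\frac1{\sqrt{T_n}}\sum_s|\rho(\xi_s)|\ind_{I_j}(\xi_s)=S_n\big(|\rho|\ind_{I_j}\big)+\sqrt{T_n}\int_{I_j}|\rho|\,d\nu\le\big\|Y^{(n)}_{|\rho|\ind_{I_j}}\big\|_\infty+\sqrt{T_n}\,Q(v_n).
\]
Summing over the jumps and using the identity in \eqref{match}, we obtain
\[
\big\|G^{(n)}_\rho-Y^{(n)}_\rho\big\|_\infty\le\frac{Kv_n}{\sqrt{T_n}}\sum_s|\xi_s|^{p-1}+5\sqrt{T_n}\,Q(v_n)+5\sup_j\big\|Y^{(n)}_{|\rho|\ind_{I_j}}\big\|_\infty.
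\]
The first term has expectation $K\sqrt{T_n}\,v_n\int|x|^{p-1}\nu(dx)$. This and the second term tend to zero by \eqref{b1}. The third term tends to zero in $L^4$ by Lemma \ref{lem:max} with $\delta=\|\rho\|_\infty Q(v_n)$. Since $\Prob(\Omega_n)\to1$, the left side tends to zero in probability. Lemma \ref{lem:clt} and Slutsky's lemma give $G^{(n)}_\rho\weak\Gb_\rho$, and Remark \ref{rem:limit} gives the remaining assertions. \qed

\begin{remark}\label{rem:alt}
This remark is not needed for Theorem \ref{thm}. It checks that the more technical Condition 4.1 of \cite{HofVet17} is covered too. That condition involves constants $r\in[0,2]$, $p>2\vee(1+3r)$, $0<\bar v<\bar w<\bar r\wedge\frac12$, $m>(1+2\bar w)/(\frac12-\bar w)$ and $q,\epsilon,\alpha_0,\gamma>0$. It includes the following requirements.
\begin{compactenum}[(i)]
\item The weight $\rho$ is as in Condition \ref{cond}(a), $\int_{|x|\ge1}|x|^{p-1}\nu(dx)<\infty$, and $\int(1\wedge|x|^{r+\delta})\,\nu(dx)<\infty$ for all $\delta>0$. Moreover $|b|$ and $|\sigma|$ are bounded by a random variable in $L^m$.
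\item $v_n=\gamma\Delta_n^{\bar w}$, $T_n\to\infty$, $n\Delta_n^{1+2(\bar r-\bar w)}\to\infty$, and $n\Delta_n^\kappa\to0$ for each of the exponents $\kappa_1=1+2\bar w$, $\kappa_2=2-2r\bar w(1+\epsilon)$, $\kappa_3=1+q/2$ and $\kappa_4=2p\bar v-1$.
\item $(\nu\otimes\nu)\{(x,y)\in B^2:|x-y|\le\Delta_n^{\bar r}\}\le K\Delta_n^q$ for large $n$, both for $B=\{\Delta_n^{\bar v}/2<|x|\le\alpha_0\}$ and for $B=\{|x|>\alpha_0\}$.
\end{compactenum}
Condition \ref{cond}(a) holds because $p-1>r$. The exponent $\kappa_1$ gives $T_nv_n^2\to0$, Condition \ref{cond}(c) and $\Delta_n=o(n^{-1/2})$. By this last bound and (i), the left side of \eqref{b2} is $O(n\Delta_n^{2-2r\bar w-\delta})$ for every $\delta>0$. So it tends to zero, by $\kappa_2$ if $r>0$ and by $\kappa_1$ if $r=0$.

By (iii), an interval of length $\Delta_n^{\bar r}$ meets either set $B$ in $\nu$-measure at most $K\Delta_n^{q/2}$. An interval of length $v_n$ is covered by $O(\Delta_n^{\bar w-\bar r})$ such intervals. On the remaining set $\{|x|\le\Delta_n^{\bar v}/2\}$ we have $|\rho(x)|\le K\Delta_n^{(p-2)\bar v}x^2$. Therefore
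\[
\sqrt{T_n}\,Q(v_n)\le\frac{Kn\Delta_n^{\kappa_3}}{\big(n\Delta_n^{1+2(\bar r-\bar w)}\big)^{1/2}}+K\big(n\Delta_n^{\kappa_4+2-4\bar v}\big)^{1/2}\to0,
\]
which completes the verification of \eqref{b1}.
\end{remark}

\end{document}
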